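\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fog}{\mathfrak{g}}
\newcommand{\foh}{\mathfrak{h}}
\newcommand{\fok}{\mathfrak{k}}
\newcommand{\fol}{\mathfrak{l}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\fot}{\mathfrak{t}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\git}{/\!\!/}
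\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limit of geometric quantizations at all weights]{Limit of geometric quantizations at all weights on K\"ahler manifolds with compact symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $K$ act on a pre-quantized compact K\"ahler manifold. A strictly convex invariant function of the moment map generates a ray of K\"ahler polarizations, with quantum spaces $\shH_t$. When $K$ is a torus and $\lambda$ is a regular value of the moment map, Leung and Wang proved that the weight space $\shH_{t,\lambda}$ converges to the corresponding weight space of a mixed polarization.

We prove convergence for every weight and every $K$, and we identify the limit of $\shH_t$. It is the space of polarized sections that are square-integrable on the principal strata of the level sets. In general it is not the space of all polarized distributional sections: we show that this space is infinite-dimensional for every circle action with isolated fixed points in complex dimension at least two.
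\end{abstract}

\maketitle

\noindent\textbf{MSC 53D20 53D50}

\section{Introduction}

Geometric quantization starts from a symplectic manifold $(M,\omega)$ and a pre-quantum line bundle $(L,\nabla,h)$, that is, a Hermitian line bundle with a unitary connection of curvature $-i\omega$. Each polarization $\shP\subset TM\otimes\CC$ yields a quantum space, made of the sections of $L$ that are parallel along $\shP$. For the polarization $\shP_J=T^{0,1}M$ of a K\"ahler structure this space is $\shH_0=H^0(M,L)$. When $\shP$ has real directions, the parallel sections are usually distributions. One way to compare the two kinds of spaces is to degenerate the complex structure and follow the holomorphic sections.

Leung and Wang \cite{LW1,LW2,LW3} did this for a Hamiltonian torus action with moment map $\mu$. They constructed K\"ahler polarizations $\shP_t$ tending to a mixed polarization $\shP_\mix$, with quantum spaces $\shH_t$ and $\shH_\mix$. Their main theorem \cite[Theorem 1.5]{LW3} concerns a weight $\lambda$ which is a regular value of $\mu$, the action on $\mu^{-1}(\lambda)$ being assumed free. It says that normalized holomorphic sections of weight $\lambda$ converge to elements of $\shH_{\mix}$. Regularity excludes the weights on the boundary and on the interior walls of the moment polytope. For the diagonal circle action on $\CC P^1\times\CC P^1$ with $L=\shO(1,1)$, it excludes every weight.

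In this paper we remove regularity, freeness and commutativity of the group, and we determine the limit of the whole space $\shH_t$. We work under the following assumption.

\begin{enumerate}
\item[$(*)$:] A compact connected Lie group $K$ acts by holomorphic isometries on a compact connected K\"ahler manifold $(M,\omega,J)$ of complex dimension $m$, with equivariant moment map $\mu:M\to\fok^*$ and $K$-invariant pre-quantum line bundle $(L,\nabla,h)$. The function $\phi:\fok^*\to\RR$ is smooth, $K$-invariant and strictly convex, and $\varphi=\phi\circ\mu$.
\end{enumerate}

Let $\hat\varphi=-i\nabla_{X_\varphi}+\varphi$. Our first result extends the constructions of \cite{LW1,LW3} from tori to $K$. The formula for $\shP_\mix$ is given in Definition \ref{def-mix}.

\begin{theorem}(Theorems \ref{thm-flow} and \ref{thm-pol})
Assume $(*)$. For all $t\ge0$, the imaginary time flow of $\varphi$ defines a K\"ahler polarization $\shP_t$, and $e^{t\hat\varphi}:\shH_0\to\shH_t$ is a $K$-equivariant isomorphism. If $\Hess\phi$ is positive definite, then $\shP_t\to\shP_\mix$ at every point of $M$.
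\end{theorem}

For $y$ in the moment polytope $\Delta$, let $M^y$ be the preimage under $\mu$ of the coadjoint orbit $\shO_y$. This set may be singular. Its principal stratum $Z^y$ carries a normalized Liouville measure $\nu_y$. The main analytic step is that no mass escapes to the singular set $\Sigma^y=M^y\setminus Z^y$, however the level $y$ is approached. Write $\vol_M=\omega^m/m!$.

\begin{theorem}(Theorem \ref{thm-measure})\label{intro-measure}
Let $y\in\Delta$ be arbitrary. Let $F_j\ge0$ be $K$-invariant Borel functions on $\fok^*$ such that the $F_j(\mu)\vol_M$ are probability measures concentrating on $M^y$. Then $F_j(\mu)\vol_M\to\nu_y$ weakly.
\end{theorem}

Let $\shH_{t,\lambda}$ be the isotypic component of $\shH_t$ with highest weight $\lambda$, and let $P_\lambda$ be the projection of $\shH_{0,\lambda}$ onto its highest weight space.

\begin{definition}\label{def-delta}
For $s\in\shH_{0,\lambda}$ and $p\in M^\lambda$ with $\mu(p)=k\lambda$, $k\in K$, put $s^\infty(p)=(kP_\lambda k^{-1}s)(p)$. The distributional section $\delta_s$ is given by
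$$\delta_s(\tau)=\int_{Z^\lambda}\langle s^\infty,\tau\rangle\,d\nu_\lambda,\qquad \tau\in\Gamma(M,L^{-1}).$$
\end{definition}

Let $f_\lambda$ be the $K$-invariant function on $\fok^*$ that equals $\langle y-\lambda,d\phi(y)\rangle-\phi(y)$ on the positive Weyl chamber, and let $C_t=\|e^{-tf_\lambda\circ\mu}\|_{L^1(M)}^{-1}$. Let $\iota(s)=s\vol_M$ be the embedding of sections into distributional sections. Our main theorem is the following.

\begin{theorem}(Theorem \ref{thm-main})\label{intro-main}
Assume $(*)$. For every highest weight $\lambda$ of $\shH_0$ and every nonzero $s\in\shH_{0,\lambda}$,
$$\lim_{t\to\infty}\iota\big(C_t\,e^{t\hat\varphi}s\big)=\delta_s\in\shH_\mix,\qquad\text{and}\qquad\delta_s\neq0 .$$
\end{theorem}

For a torus we have $s^\infty=s$. If moreover $\lambda$ is regular, $\nu_\lambda$ is the volume form of \cite{LW3} scaled to mass one, and we recover the theorem of Leung and Wang. Theorem \ref{thm-main} also gives the asymptotics of the $L^2$-norms and of $C_t$.

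Next we describe the limit without reference to the flow. Let $\shH^{(2)}_{\mix,y}$ be the space of smooth $\shP_\mix$-parallel sections of $L|_{Z^y}$ that are square-integrable for $\nu_y$, and let $\shH^{(2)}_\mix=\bigoplus_{y\in\Delta}\shH^{(2)}_{\mix,y}$.

\begin{theorem}(Theorem \ref{thm-limit})\label{intro-limit}
Assume $(*)$. The map $s\mapsto\delta_s$ is a $K$-equivariant isomorphism $\shH_0\cong\shH^{(2)}_\mix$, and $\lim_{t\to\infty}\shH_t=\shH^{(2)}_\mix$ in the space of distributional sections.
\end{theorem}

It remains to ask whether this limit is all of $\shH_\mix$. The answer is no.

\begin{theorem}(Theorems \ref{thm-split} and \ref{thm-infinite})\label{intro-torus}
Assume $(*)$, let $K$ be a torus, and let $\lambda\in\Delta$ be a weight.
\begin{enumerate}
\item An element of $\shH_{\mix,\lambda}$ lies in $\shH^{(2)}_{\mix,\lambda}$ if and only if it is a measure with no mass on $\Sigma^\lambda$.
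\item If $\lambda$ is interior to $\Delta$, then $\shH_{\mix,\lambda}=\shH^{(2)}_{\mix,\lambda}\oplus\{\delta\in\shH_{\mix,\lambda}\mid\supp\delta\subset\Sigma^\lambda\}$.
\item If $K=S^1$ and $M^\lambda$ contains an isolated fixed point which is not a local extremum of $\mu$, then $\dim\shH_{\mix,\lambda}=\infty$.
\end{enumerate}
\end{theorem}

The abstract of \cite{LW3} announces an isomorphism $\shH_0\cong\shH_\mix$. For subtori acting on toric manifolds, equality of the dimensions is asserted in \cite[Theorem 3.2]{W}, as quoted in \cite{WY}. By part (3), these statements fail for the space of all polarized distributional sections. By Theorem \ref{intro-limit}, they hold for $\shH^{(2)}_\mix$. The results of \cite{LW2,LW3} on regular weights are not affected. We do not classify all the additional elements of $\shH_\mix$.

The concentration argument behind such limits is due to Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, for toric manifolds. Mixed polarizations on toric manifolds are studied in \cite{MNPW,W,WY}. For non-abelian groups, the closest results are those of Baier, Hilgert, Kaya, Mour\~ao and Nunes \cite{BHKMN} on $T^*K$, and their extension \cite{BFHMN} to cotangent bundles of compact symmetric spaces. The paper \cite{BHKMN} works with half-forms on the regular stratum, and outlines a program for general actions. Our flow and the projection $P_\lambda$ are modelled on the case of $T^*K$ \cite{KMN,BHKMN}. Oscillatory integrals at singular levels of circle actions are expanded in \cite{KR}. A different limit at singular levels, that of high powers of $L$, is studied in \cite{Li,Ga}. Quantizing a singular quotient through its principal stratum is considered in \cite{BLS}. Throughout, we rely on the structure theory of Sjamaar and Lerman \cite{SL} and of Sjamaar \cite{Sj}.

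\section{Preliminaries}

\subsection{Hamiltonian action and pre-quantum data}
We identify $\fok^*$ with $\fok$ by an invariant inner product $\langle\,,\rangle$. Fix a maximal torus with Lie algebra $\fot$ and a closed Weyl chamber $\fot_+$, so that $\Delta=\mu(M)\cap\fot_+$. Our sign conventions are
$$df=\omega(\cdot,X_f),\qquad\{f,g\}=\omega(X_f,X_g),\qquad \xi^\#_p=\tfrac{d}{d\epsilon}\big|_{0}\exp(-\epsilon\xi)p=X_{\mu^\xi}(p),$$
where $\mu^\xi=\langle\mu,\xi\rangle$. Thus $\omega(\xi^\#,\eta^\#)=\langle\mu,[\xi,\eta]\rangle$. Invariance of $L$ means that the action lifts to $L$ and that $\fok$ acts on sections by
\begin{equation}\label{eq-kostant}
\rho(\xi)=\nabla_{\xi^\#}+i\mu^\xi .
\end{equation}
We extend $\langle\,,\rangle$, $\xi^\#$, $\mu^\xi$ and $\rho$ complex-linearly to $\fog=\fok\otimes\CC$. The actions on $M$ and $L$ extend to holomorphic actions of $G=K_\CC$ \cite{GS1}. A vector has weight $\lambda$ if each $\xi\in\fot$ acts on it by $i\langle\lambda,\xi\rangle$.

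For $y\in\fok$, let $\fog=\fon_y^-\oplus\fol_y\oplus\fon_y^+$ be the decomposition into the negative, zero and positive eigenspaces of $-i\ad y$. So $\fol_y$ is the complexified Lie algebra of the stabilizer $K_y$. A highest weight vector $s$ of weight $\lambda$ satisfies
\begin{equation}\label{eq-hw}
\rho(\eta)s=i\langle\lambda,\eta\rangle s\qquad\text{for }\eta\in\fol_\lambda\oplus\fon^+_\lambda .
\end{equation}

We also use the standard Pfaffian identity: for functions $f_1,\dots,f_{2d}$ on a symplectic manifold of dimension $2m$,
\begin{equation}\label{eq-pf}
df_1\wedge\dots\wedge df_{2d}\wedge\frac{\omega^{m-d}}{(m-d)!}=\Pf\big(\{f_i,f_j\}\big)\,\frac{\omega^m}{m!}.
\end{equation}

\subsection{The mixed polarization and its quantum space}

\begin{definition}\label{def-mix}
At $p\in M$ with $\mu(p)=y$, consider the subspaces
$$\shD=(\ker d\mu_p)\otimes\CC,\qquad\shI=(\fol_y)^\#_p,\qquad\shN^\pm=(\fon_y^\pm)^\#_p$$
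of $T_pM\otimes\CC$. We set
$$\shP_\mix=\big((\shP_J+\shN^+)\cap\shD\big)\oplus\shI\oplus\shN^- .$$
\end{definition}

The proof of Theorem \ref{thm-pol} shows that this sum is direct and Lagrangian. For a torus $\shN^\pm=0$, and this is the polarization of \cite{LW1}.

As in \cite{LW2,LW3}, a \emph{smooth section} of $\shP_\mix$ is a smooth complex vector field whose value at each point lies in $\shP_\mix$. The covariant derivative of a distributional section $\delta\in\Gamma(M,L^{-1})'$ is
\begin{equation}\label{eq-dist}
(\nabla_v\delta)(\tau)=-\delta\big((\dv v)\tau+\nabla_v\tau\big),
\end{equation}
where the divergence refers to $\vol_M$. The space $\shH_\mix$ consists of the $\delta$ with $\nabla_v\delta=0$ for all smooth sections $v$ of $\shP_\mix$. Since $\nabla_{fv}\delta=f\nabla_v\delta$, this condition is local.

For a torus, $\shH_{\mix,\lambda}$ denotes the subspace of elements supported in $\mu^{-1}(\lambda)$. It is the $\lambda$-weight space of $\shH_\mix$ by \cite[Theorem 3.2]{LW2}. Hence \eqref{eq-kostant} gives
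\begin{equation}\label{eq-kill}
\langle\mu-\lambda,\xi\rangle\,\delta=0\qquad\text{for }\delta\in\shH_{\mix,\lambda},\ \xi\in\fot .
\end{equation}

\subsection{Singular symplectic reduction}\label{sec-red}
Let $\mu(p)=y$, let $H$ be the stabilizer of $p$, and let $\fom$ be the orthogonal complement of $\foh$ in $\fok_y$. Let $V$ be the symplectic slice at $p$, regarded as a unitary representation of $H$. Write $V=V^H\oplus W$, and let $\mu_W:W\to\foh$ be the quadratic moment map.

\begin{theorem}\cite{Ma,GS2}\label{thm-mgs}
An invariant neighbourhood of $Kp$ is isomorphic, as a Hamiltonian $K$-space, to a neighbourhood of the zero section in $K\times_H(\fom\times V^H\times W)$, with moment map
$$\mu[k,\eta,x,w]=k\big(y+\eta+\mu_W(w)\big).$$
\end{theorem}

In this model $\vol_M$ is the image of $\varrho(\eta,x,w)\,dk\,d\eta\,dx\,dw$ for a smooth function $\varrho>0$. The set $M^y$ is given by $\eta=0$, $\mu_W(w)=0$. Its points of the same orbit type as $p$ are those with $w=0$.

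\begin{theorem}\cite{SL}\label{thm-sl}
Let $y\in\Delta$. The finitely many orbit types stratify $M_y=M^y/K$ by symplectic manifolds of finite volume. Exactly one stratum is open, and it is connected and dense. The Hamiltonian flow of an invariant function on $M$ preserves the preimage of each stratum, and it induces on the stratum the Hamiltonian flow of the reduced function. In particular, reduction preserves Poisson brackets.
\end{theorem}

Let $Z^y\subset M^y$ be the preimage of the open stratum, and let $\Sigma^y=M^y\setminus Z^y$. By the local model,
\begin{equation}\label{eq-principal}
p\in Z^y\iff\mu_W^{-1}(0)=\{0\}.
\end{equation}
Let $\omega_y$ be the symplectic form on $Z^y/K$, and let $2d_y$ be the dimension of this manifold. We define $\nu_y$ as the $K$-invariant probability measure on $Z^y$ whose image in $Z^y/K$ is proportional to $\omega_y^{d_y}$.

\subsection{K\"ahler quotients}\label{sec-kq}
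For a unitary representation $W$ of a compact group $H$, the Kempf--Ness theorem \cite{KN} identifies $\mu_W^{-1}(0)/H$ with the normal variety $W\git H=\operatorname{Spec}\CC[W]^H$. In particular, nonconstant invariant polynomials exist if and only if $\mu_W^{-1}(0)\ne\{0\}$.

Suppose now that $0\in\Delta$. Let $M^{ss}$ be the open set of points whose $G$-orbit closure meets $\mu^{-1}(0)$.

\begin{theorem}\cite[Theorem 1.12 and \S2]{Sj}\label{thm-sj}
\begin{enumerate}
\item The space $M_0$ is a normal complex space. The map $\mu^{-1}(0)\to M_0$ extends to a $G$-invariant holomorphic map $\pi:M^{ss}\to M_0$, and the structure sheaf of $M_0$ consists of the invariant holomorphic functions. The strata of $M_0$ are those defined by the stabilizers of the closed $G$-orbits. They are K\"ahler for the reduced forms and have analytic closures.
\item Each $p\in\mu^{-1}(0)$ has a neighbourhood $U=\pi^{-1}(\pi(U))$ with equivariant biholomorphisms
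$$U\cong G\times_{H_\CC}B,\qquad L|_U\cong G\times_{H_\CC}(B\times L_p).$$
Here $B\subset V$ is the preimage of a neighbourhood of $0$ in $V\git H$.
\item Every invariant holomorphic section of $L$ over $M^{ss}$ extends to $M$.
\end{enumerate}
\end{theorem}

By \eqref{eq-kostant}, the identity component $H^\circ$ acts trivially on $L_p$. Therefore $L$ has a $G$-invariant holomorphic frame $e$ on the finite covering
$$\widetilde U=G\times_{H^\circ_\CC}B\longrightarrow U .$$
We pull back all structures to $\widetilde U$ without changing notation. The reduced space of $\widetilde U$ is the open subset $B\git H^\circ$ of $V^H\times W\git H^\circ$.

\section{Main results}

Throughout this section we assume $(*)$.

\subsection{A one-parameter family of K\"ahler polarizations}
Put $A=d\phi\circ\mu:M\to\fok$ and $c=\varphi-\langle\mu,A\rangle$. The map $A$ is equivariant, and
$$[A,\mu]=0,\qquad X_\varphi(p)=A(p)^\#_p,\qquad dc=-\langle\mu,dA\rangle .$$
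Define an endomorphism $E$ of $T_pM$ by $Ev=(dA(v))^\#_p$, and extend it complex-linearly. Then
\begin{equation}\label{eq-E}
E\eta^\#=[A(p),\eta]^\#,\qquad \omega(w,Ev)=\Hess\phi\big(d\mu(w),d\mu(v)\big).
\end{equation}
So $E$ is infinitesimally symplectic. The Hermitian form $b(v)=i\omega(v,\bar v)$ is positive definite on $\shP_J$.

\begin{lemma}\label{lem-sign}
If $y\in\fot$, then $d\phi(y)\in\fot$. For every root $\alpha$, the numbers $\langle\alpha,y\rangle$ and $\langle\alpha,d\phi(y)\rangle$ are both positive, both zero, or both negative.
\end{lemma}

\begin{proof}
Equivariance of $d\phi$ gives the first claim and the case $\langle\alpha,y\rangle=0$. Otherwise, let $r_\alpha$ be the reflection in $\alpha$. Strict convexity gives $\langle d\phi(y)-r_\alpha d\phi(y),y-r_\alpha y\rangle>0$, that is, $\langle\alpha,d\phi(y)\rangle\langle\alpha,y\rangle>0$.
\end{proof}

\begin{theorem}\label{thm-flow}
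For $t\ge0$, the map $\psi_t(p)=\exp(itA(p))\,p$ is an equivariant diffeomorphism. With $J_t=\psi_t^*J$, the manifold $(M,\omega,J_t)$ is K\"ahler, and its polarization is $\shP_t=e^{itE}\shP_J$. For $s\in\shH_0$, the Lie series $e^{t\hat\varphi}s$ converges absolutely and uniformly, and
\begin{equation}\label{eq-st}
(e^{t\hat\varphi}s)(p)=\big(e^{t\Theta(p)}s\big)(p),\qquad\Theta(p)=c(p)-i\rho(A(p))\in\operatorname{End}\shH_0 .
\end{equation}
The map $e^{t\hat\varphi}$ is an equivariant isomorphism from $\shH_0$ onto the space $\shH_t$ of $\shP_t$-parallel sections.
\end{theorem}

\begin{proof}
Write $\gamma=\exp(itA):M\to G$. For $v\in T_pM$, the formula for the derivative of the exponential map gives
$$\zeta(v):=\gamma^{-1}d\gamma(v)=i\int_0^te^{-ir\ad A}\,dA(v)\,dr .$$
By \eqref{eq-E} and $[A,\mu]=0$,
\begin{equation}\label{eq-zeta}
v-\zeta(v)^\#=e^{-itE}v,\qquad\langle\mu,\zeta(v)\rangle=it\langle\mu,dA(v)\rangle .
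\end{equation}
Hence, for $f$ holomorphic near $\psi_t(p)$,
$$v(f\circ\psi_t)=(e^{-itE}v)\big(f\circ\gamma(p)\big).$$
Both sides extend complex-linearly in $v$. So $(d\psi_t)^{-1}\shP_J$ is the Lagrangian subspace $\shP_t=e^{itE}\shP_J$.

For $v_t=e^{itE}v$, equation \eqref{eq-E} gives
$$\tfrac{d}{dt}b(v_t)=2\Hess\phi\big(d\mu(v_t),d\mu(\bar v_t)\big)\ge0 .$$
Thus $b$ is positive definite on $\shP_t$. In particular $\shP_t$ contains no nonzero real vector, so $d\psi_t$ is injective. Then $\psi_t$ is a covering map homotopic to the identity, hence a diffeomorphism. Its pull-back $J_t$ is compatible with $\omega$ because $\shP_t$ is a positive Lagrangian.

For a local holomorphic section $s$, put $s_t(q)=e^{tc(q)}\gamma(q)^{-1}s(\psi_t(q))$. This is the pull-back of $s$ by an equivariant bundle automorphism covering $\psi_t$. Fix $p$ and let $s'=\gamma(p)^{-1}\cdot s$, which is holomorphic near $p$. By \eqref{eq-kostant} and \eqref{eq-zeta}, at $p$ we have
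$$\nabla_vs_t=e^{tc}\big(\nabla_vs'-\rho(\zeta(v))s'-t\langle\mu,dA(v)\rangle s'\big)=e^{tc}\,\nabla_{e^{-itE}v}\,s' .$$
This vanishes for $v\in\shP_t$. So the bundle automorphism pulls $J$-holomorphic frames back to $J_t$-holomorphic frames, and $s\mapsto s_t$ is an isomorphism $\shH_0\to\shH_t$. For global $s$, the section $s_t$ is the right side of \eqref{eq-st}.

Finally, $X_\varphi\mu=0$, so $X_\varphi\Theta=0$. Induction using \eqref{eq-kostant} gives $(\hat\varphi^ks)(p)=(\Theta(p)^ks)(p)$. Summing over $k$ proves \eqref{eq-st}.
\end{proof}

For a torus, $\psi_t$ is the imaginary time flow of \cite{LW1}.

\begin{theorem}\label{thm-pol}
If $\Hess\phi$ is positive definite at $\mu(p)$, then $(\shP_t)_p\to(\shP_\mix)_p$ as $t\to\infty$.
\end{theorem}

\begin{proof}
We may assume that $y=\mu(p)\in\fot_+$. For a root vector $\eta$ with root $\alpha$,
$$e^{itE}\eta^\#=e^{-t\langle\alpha,d\phi(y)\rangle}\eta^\#,\qquad b(\eta^\#)=-\langle\alpha,y\rangle\langle\eta,\bar\eta\rangle .$$
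By Lemma \ref{lem-sign}, $e^{itE}$ contracts $\shN^+$ and expands $\shN^-$ exponentially. Distinct root spaces are $b$-orthogonal, so $b$ is negative definite on $\shN^+$. The spaces $\shN^\pm$ are isotropic and their sum is symplectic. Its symplectic complement is $S=d\mu^{-1}(\fol_y)$.

We have $\shI\subset\shD\subset S$, and $\shD$ is the symplectic complement of $\shI$ in $S$. The Hessian at $y$ commutes with $\ad y$, so $E(S)\subset\shI$. By \eqref{eq-E} and definiteness, $\ker E=\shD$. Therefore $e^{itE}=1+itE$ on $S$.

Let $\Lambda$ be a limit point of $(\shP_t)_p$ in the Grassmannian. The signs of $b$ give $\shP_J\cap\shN^+=0$. Taking symplectic complements, $\shP_J+\shN^++S$ is the whole space. So each eigenvector $n\in\shN^-$ of $E$ is the $\shN^-$-component of some $v\in\shP_J$. After rescaling, $e^{itE}v$ tends to $n$. Hence $\shN^-\subset\Lambda$.

By linear symplectic reduction, $R=S\cap(\shP_J+\shN^+)$ is Lagrangian in $S$. Given $r\in R$, choose $n\in\shN^+$ with $r+n\in\shP_J$. Then $e^{itE}(r+n)=r+itEr+o(1)$. It follows that $\Lambda$ contains $R\cap\shD$ and $E(R)$.

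If $r\ne0$, then $b(r)=b(r+n)-b(n)>0$, whereas $b$ vanishes on $\shI$. So $R\cap\shI=0$. Taking complements in $S$ gives $\dim(R\cap\shD)=\dim R-\dim\shI$, and therefore $E(R)=\shI$. Thus $\Lambda$ contains $(R\cap\shD)\oplus\shI\oplus\shN^-=\shP_\mix$. This space has dimension $\dim R+\dim\shN^-=m$, so it equals $\Lambda$.
\end{proof}

\subsection{Liouville measures on singular level sets}
At a regular level, a neighbourhood of the level set is a product, and one can apply Fubini's theorem. At a singular level we use the following estimate instead. Its constant does not depend on $F$. The proof is in the spirit of Lelong's monotonicity formula.

\begin{lemma}\label{lem-mono}
Let $W$ be a unitary representation of a compact Lie group $H$ with $\mu_W^{-1}(0)\neq\{0\}$. For every Borel function $F\ge0$ on $\foh$ and all $0<\epsilon\le r$,
$$\int_{|w|<\epsilon}F(\mu_W(w))\,dw\le\frac{\epsilon^2}{r^2}\int_{|w|<r}F(\mu_W(w))\,dw .$$
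\end{lemma}

\begin{proof}
This is an inequality between two finite measures on $\foh$, so we may assume that $F$ is smooth. By the Kempf--Ness theorem there is a nonzero invariant holomorphic polynomial $f$, homogeneous of degree $\ell\ge1$. The function $u=\log|f|$ is subharmonic, and its gradient is locally integrable.

The gradient of $\mu_W^\xi$ is $\pm i\xi w$, and $f$ is invariant under $H_\CC$. Off the zero set of $f$ we therefore have
$$\operatorname{grad}u\cdot\operatorname{grad}\mu_W^\xi=0,\qquad\operatorname{grad}u\cdot\operatorname{grad}|w|^2=2\ell .$$
Let $\chi\ge0$ belong to $C_c^\infty(0,\infty)$. The Laplacian of $u$ is a positive measure. Pairing it with $F(\mu_W)\chi(|w|^2)$ and integrating by parts gives
$$0\le-2\ell\int_WF(\mu_W(w))\,\chi'(|w|^2)\,dw .$$
This says that the continuous function $q(a)=\int_{|w|^2<a}F(\mu_W)\,dw$ satisfies $q''\ge0$ in the sense of distributions. So $q$ is convex. Since $q(0)=0$, we get $q(\epsilon^2)\le(\epsilon^2/r^2)\,q(r^2)$.
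\end{proof}

\begin{theorem}\label{thm-measure}
Let $y\in\Delta$. Let $F_j\ge0$ be invariant Borel functions on $\fok$ such that each $F_j(\mu)\vol_M$ is a probability measure. Suppose that the mass outside any neighbourhood of $M^y$ tends to zero. Then $F_j(\mu)\vol_M\to\nu_y$ weakly.
\end{theorem}

\begin{proof}
Let $\nu$ be the weak limit of a subsequence. It is a $K$-invariant probability measure on $M^y$, and it suffices to show that $\nu=\nu_y$.

We first show that $\nu(\Sigma^y)=0$. Let $p\in\Sigma^y$ with $\mu(p)=y$. In the model of Theorem \ref{thm-mgs}, fix a small $r>0$ and consider the open sets
$$U_\epsilon=\{[k,\eta,x,w]\mid|\eta|<r,\ |x|<r,\ |w|<\epsilon\},\qquad0<\epsilon\le r .$$
On $U_r$ we have $F_j(\mu)=F_j(y+\eta+\mu_W(w))$, and $a^{-1}\le\varrho\le a$ for some constant $a$. By \eqref{eq-principal}, Lemma \ref{lem-mono} applies to $F_j(y+\eta+\cdot\,)$ for each fixed $\eta$. Integrating over $\eta$ and $x$ gives
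$$\int_{U_\epsilon}F_j(\mu)\vol_M\le\frac{a^2\epsilon^2}{r^2}\int_{U_r}F_j(\mu)\vol_M\le\frac{a^2\epsilon^2}{r^2}.$$
As $U_\epsilon$ is open, $\nu(U_\epsilon)\le a^2\epsilon^2/r^2$. Letting $\epsilon\to0$, we see that a neighbourhood of $Kp$ in its orbit type stratum is $\nu$-null. Countably many such sets cover $\Sigma^y$.

Next, the Hamiltonian flow of an invariant function $f$ preserves $\mu$ and $\vol_M$. Hence it preserves $\nu$, and $\int\{f,g\}\,d\nu=0$ for all smooth $g$. Let $\bar\nu$ be the image of $\nu$ in $Z^y/K$. Every compactly supported smooth function on $Z^y/K$ is induced by an invariant smooth function on $M$. By Theorem \ref{thm-sl} and the first step,
$$\int\{f,g\}\,d\bar\nu=0\qquad\text{for all }f,g\in C_c^\infty(Z^y/K).$$
In a Darboux chart, take $f$ equal to a coordinate near the support of $g$. We find that all first derivatives of $\bar\nu$ vanish. Since $Z^y/K$ is connected, $\bar\nu$ is a constant multiple of $\omega_y^{d_y}$. An invariant measure is determined by its image in the quotient, so $\nu=\nu_y$.
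\end{proof}

\subsection{Convergence of holomorphic sections}
By strict convexity, $f_\lambda\ge-\phi(\lambda)$, with equality exactly on $\shO_\lambda$. Recall that $C_t^{-1}=\int_Me^{-tf_\lambda(\mu)}\vol_M$.

\begin{lemma}\label{lem-gap}
Let $\lambda$ be a dominant weight. On an invariant neighbourhood $N$ of $\shO_\lambda$ in $\fok$, the formula
$$\Pi(ky)=kP_\lambda k^{-1}\qquad(k\in K,\ y\in\fot_+)$$
defines a smooth equivariant map $\Pi:N\to\operatorname{End}\shH_{0,\lambda}$. For $s\in\shH_{0,\lambda}$, put $s^\infty(p)=(\Pi(\mu(p))s)(p)$. Then the sections $e^{tf_\lambda(\mu)}e^{t\hat\varphi}s$, $t\ge0$, are uniformly bounded on $M$. They converge to $s^\infty$ uniformly on $\mu^{-1}(N)$.
\end{lemma}

\begin{proof}
Let $\mu(p)=ky$ with $y\in\fot_+$. The operator $k^{-1}\Theta(p)k$ acts on the $\beta$-weight space of $\shH_{0,\lambda}$ by the scalar
$$-f_\lambda(y)-\langle\lambda-\beta,d\phi(y)\rangle .$$
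Now $\lambda-\beta$ is a nonnegative combination of simple roots. So $\langle\lambda-\beta,d\phi(y)\rangle\ge0$ by Lemma \ref{lem-sign}, and \eqref{eq-st} gives the uniform bound.

If $\beta\ne\lambda$, some simple root $\alpha$ in this combination satisfies $\langle\alpha,\lambda\rangle>0$. Otherwise $|\beta|^2=|\lambda|^2+|\lambda-\beta|^2>|\lambda|^2$, which is impossible for a weight. By Lemma \ref{lem-sign} and continuity, there is $a>0$ such that $\langle\lambda-\beta,d\phi(y)\rangle\ge a$ for all weights $\beta\neq\lambda$ and all $y\in\fot_+$ near $\lambda$.

For $x$ near $\shO_\lambda$, it follows that $\Pi(x)$ is the projection onto the top eigenspace of the Hermitian operator $-i\rho(d\phi(x))$. This eigenspace has constant dimension. So $\Pi$ is well defined and smooth, even if $\lambda$ lies on a wall of $\fot_+$. The other eigenspaces contribute $O(e^{-at})$ to $e^{tf_\lambda(\mu)}e^{t\hat\varphi}s$.
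\end{proof}

\begin{theorem}\label{thm-main}
Let $\lambda$ be any dominant weight with $\shH_{0,\lambda}\ne0$. Then $\lambda\in\Delta$. For $s\in\shH_{0,\lambda}$ and $s_t=e^{t\hat\varphi}s$, the following hold.
\begin{enumerate}
\item As $t\to\infty$, $\iota(C_ts_t)\to\delta_s$ against all continuous test sections, and
$$C_{2t}\int_M|s_t|^2\vol_M\longrightarrow\int_{Z^\lambda}|s^\infty|^2\,d\nu_\lambda .$$
\item The map $s\mapsto\delta_s$ is equivariant and injective.
\item At each point of $M^\lambda$, $\nabla_vs^\infty=0$ for all $v\in\shP_\mix$. Moreover $\delta_s\in\shH_\mix$.
\item If $\Hess\phi$ is positive definite at $\lambda$, then for some $a>0$,
$$C_t\sim a\,t^\kappa e^{-t\phi(\lambda)},\qquad\kappa=\tfrac12(m-d_\lambda)-\tfrac14\dim_\RR\shO_\lambda .$$
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the maximum argument of Guillemin and Sternberg \cite{GS1}. Let $\sigma\in\shH_{0,\lambda}$ be a highest weight vector, and let $|\sigma|$ attain its maximum at $p$. Since $\sigma$ is holomorphic, $\nabla\sigma=0$ at $p$. By \eqref{eq-kostant} and \eqref{eq-hw}, $\langle\mu(p)-\lambda,\eta\rangle=0$ for all $\eta\in\fol_\lambda\oplus\fon_\lambda^+$. As $\mu(p)-\lambda$ is real, we obtain
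\begin{equation}\label{eq-max}
\mu(p)=\lambda,\qquad\sigma^\infty(p)=\sigma(p)\neq0 .
\end{equation}
In particular $\lambda\in\Delta$.

(1) Put $F_t=C_te^{-tf_\lambda}$ and $D=f_\lambda+\phi(\lambda)\ge0$. Outside a given neighbourhood of $M^\lambda$ we have $D(\mu)\ge2\epsilon$ for some $\epsilon>0$. There $F_t(\mu)\le e^{-t\epsilon}/\vol_M\{D(\mu)<\epsilon\}$, which tends to zero. So $F_t(\mu)\vol_M\to\nu_\lambda$ by Theorem \ref{thm-measure}. Now
$$C_ts_t=F_t(\mu)\cdot e^{tf_\lambda(\mu)}s_t,\qquad C_{2t}|s_t|^2=F_{2t}(\mu)\,\big|e^{tf_\lambda(\mu)}s_t\big|^2 ,$$
and both limits follow from Lemma \ref{lem-gap}.

(2) Equivariance follows from that of $\Pi$. A nonzero kernel would contain a highest weight vector $\sigma$. Since $Z^\lambda$ is dense in $M^\lambda$, the section $\sigma^\infty$ would vanish on $M^\lambda$. This contradicts \eqref{eq-max}.

(3) By equivariance we may work at a point $p$ with $\mu(p)=\lambda$. Let $\sigma=P_\lambda s$. By \eqref{eq-kostant} and \eqref{eq-hw}, $\nabla_v\sigma=0$ for $v\in\shP_J+\shN^++\shI$. If $v\in\shD$, then $v$ kills $\Pi\circ\mu$, so $\nabla_vs^\infty=\nabla_v\sigma$. This deals with the first two summands of $\shP_\mix$. For $\eta\in\fon_\lambda^-$ we have $\mu^\eta(p)=0$ and $P_\lambda\rho(\eta)=0$. Hence, at $p$,
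$$\nabla_{\eta^\#}s^\infty=\rho(\eta)(s^\infty)=(\rho(\eta)s)^\infty=0 .$$

Now let $v$ be a smooth section of $\shP_\mix$. Choose smooth $F_j$ as in Theorem \ref{thm-measure}, with compact support in $N$. Since $\shP_\mix\subset\shD+\shN^-$, the field $v$ kills $F_j(\mu)$. Therefore
$$\nabla_v\delta_s=\lim_j\nabla_v\,\iota\big(F_j(\mu)s^\infty\big)=\lim_j\iota\big(F_j(\mu)\nabla_vs^\infty\big)=(\nabla_vs^\infty)\,\nu_\lambda=0 .$$

(4) Use the model of Theorem \ref{thm-mgs} at a point $p\in Z^\lambda$ with $\mu(p)=\lambda$. Let $\chi\ge0$ be continuous and invariant, with small support around $Kp$ and $\chi(p)>0$. By the proof of (1),
$$C_te^{t\phi(\lambda)}\int\chi\varrho\,e^{-tD(\lambda+\eta+\mu_W(w))}\,d\eta\,dx\,dw\longrightarrow\int\chi\,d\nu_\lambda>0 .$$
For small $\xi\in\fok_\lambda$, the element $\lambda+\xi$ is $K_\lambda$-conjugate into $\fot_+$. Thus
$$D(\lambda+\xi)=\phi(\lambda)-\phi(\lambda+\xi)+\langle\xi,d\phi(\lambda+\xi)\rangle=\tfrac12\Hess_\lambda\phi(\xi,\xi)+O(|\xi|^3).$$
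By \eqref{eq-principal}, $|\eta+\mu_W(w)|^2\ge|\eta|^2+a'|w|^4$ for some $a'>0$. Substitute $\eta=t^{-1/2}\eta'$ and $w=t^{-1/4}w'$. By dominated convergence, the integral is asymptotic to a positive multiple of $t^{-\kappa}$, where $4\kappa=2\dim\fom+\dim_\RR W$. Counting dimensions in the model gives $4\kappa=2m-2d_\lambda-\dim_\RR\shO_\lambda$.
\end{proof}

\subsection{Convergence of quantum spaces}

\begin{definition}
For $y\in\Delta$, let $\shH^{(2)}_{\mix,y}$ be the space of smooth sections $\sigma$ of $L|_{Z^y}$ such that $\int|\sigma|^2d\nu_y<\infty$ and $\nabla_v\sigma=0$ for all $v\in\shP_\mix\cap(TZ^y\otimes\CC)$. We identify $\sigma$ with the distributional section $\sigma\nu_y$.
\end{definition}

We must show that every such $\sigma$ comes from $\shH_0$. We first work at the level $0$, assumed to lie in $\Delta$, and write $d=d_0$.

Call a smooth section of $L|_{Z^0}$ a \emph{CR section} if it is $K$-invariant and parallel along $\shP_J\cap(TZ^0\otimes\CC)$. At $p\in Z^0$ this subspace is $(V^H)^{0,1}$, which $d\pi$ identifies with $T^{0,1}(Z^0/K)$. So an invariant section is CR exactly when its coefficient in each frame $e$ of \S\ref{sec-kq} is holomorphic on the reduced space.

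Call $p\in\Sigma^0$ \emph{divisorial} if its stratum has complex codimension one in $M_0$. At such a point $\dim V^H=d-1$. The algebra $\CC[W]^{H^\circ}$ is normal, positively graded and one-dimensional, so it equals $\CC[u]$ for a homogeneous polynomial $u$. Linear coordinates $z$ on $V^H$, together with $u$, identify $B\git H^\circ$ with a neighbourhood of $0$ in $\CC^d$. By scaling in $W$, all points with $u\ne0$ have the same orbit type, which must be the principal one. The group $H/H^\circ$ fixes $z$ and acts on $u$ by a character, so $\{u\ne0\}\to Z^0/K$ is a local biholomorphism. On the level set in $\widetilde U$, a CR section thus has the form
\begin{equation}\label{eq-g}
\sigma=g(z,u)\,e,\qquad g\text{ holomorphic on }\{u\neq0\}.
\end{equation}

\begin{lemma}\label{lem-ext}
Let $\sigma$ be a CR section. Suppose that, for each divisorial point, $g$ extends holomorphically to a neighbourhood of the origin. Then $\sigma$ is the restriction of an invariant element of $\shH_0$.
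\end{lemma}

\begin{proof}
If $p\in Z^0$, then $W\git H^\circ$ is a point by \eqref{eq-principal}. So $\sigma/e$ is a holomorphic function on an open subset of $V^H$, and $\sigma$ has a unique invariant holomorphic extension to $\widetilde U$. By uniqueness these extensions descend to the sets $U$ and agree on overlaps. They define an invariant holomorphic section $\tilde\sigma$ on $\pi^{-1}(Z^0/K)$.

By hypothesis, $\tilde\sigma$ extends over the preimages of the strata of codimension one. At any remaining point, $\tilde\sigma/e$ is a holomorphic function on the normal space $B\git H^\circ$ outside an analytic set of codimension at least two. Hence it extends as well. So $\tilde\sigma$ extends to $M^{ss}$, and then to $M$ by Theorem \ref{thm-sj}(3).
\end{proof}

\begin{proposition}\label{prop-L2}
Every CR section in $L^2(\nu_0)$ is the restriction of an invariant element of $\shH_0$.
\end{proposition}

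\begin{proof}
At a divisorial point, the Poisson brackets of the functions $z,\bar z,u,\bar u$ are smooth on $\widetilde U$. They are therefore bounded near the origin of the reduced space. By \eqref{eq-pf} on the reduced space, Lebesgue measure in $(z,u)$ is at most a constant times $\omega_0^d$ there. Also $|e|$ is bounded below on the corresponding part of the level set.

So $g$ is square-integrable for Lebesgue measure near the origin. A square-integrable holomorphic function extends across $\{u=0\}$, and Lemma \ref{lem-ext} applies.
\end{proof}

\begin{theorem}\label{thm-limit}
If $y\in\Delta$ is not a dominant weight, then $\shH^{(2)}_{\mix,y}=0$. For every dominant weight $\lambda\in\Delta$, the map $s\mapsto\delta_s$ is an isomorphism $\shH_{0,\lambda}\to\shH^{(2)}_{\mix,\lambda}$. Moreover $\lim_{t\to\infty}\shH_t=\shH^{(2)}_\mix$, in the following sense:
\begin{enumerate}
\item every element of $\shH^{(2)}_\mix$ is the weak limit of $\iota(\sigma_t)$ for some family $\sigma_t\in\shH_t$;
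\item if $t_j\to\infty$, $\sigma_j\in\shH_{t_j}$ and $\iota(\sigma_j)$ converges weakly, then the limit lies in $\shH^{(2)}_\mix$.
\end{enumerate}
The same holds for each isotypic component.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main}, $s\mapsto\delta_s$ maps $\shH_{0,\lambda}$ injectively into $\shH^{(2)}_{\mix,\lambda}$.

\emph{Step 1: reduction to highest weight vectors.} Let $\sigma\in\shH^{(2)}_{\mix,y}$ and $Y=Z^y\cap\mu^{-1}(y)$. For $p\in Y$, define $\sigma_p:K\to L_p$ by $\sigma_p(k)=(k^{-1}\cdot\sigma)(p)$. Since $\shI\oplus\shN^-\subset\shP_\mix$,
$$\big(\rho(\eta)\,k^{-1}\cdot\sigma\big)(p)=i\langle y,\eta\rangle\,\sigma_p(k)\qquad\text{for }\eta\in\fol_y\oplus\fon_y^- .$$
The left side is a derivative of $\sigma_p$ along a left-invariant vector field, and these are the Borel--Weil equations. They have only the zero solution unless $y$ is a dominant weight $\lambda$. In that case the scalar solutions are the matrix coefficients $k\mapsto(k^{-1}x,x_+)$. Here $x$ runs over the irreducible module $V_\lambda$ and $x_+$ is a unit highest weight vector.

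The maps $\sigma\mapsto\sigma_p$ are equivariant and jointly injective. So $\shH^{(2)}_{\mix,\lambda}$ is a sum of copies of $V_\lambda$, and it suffices to show that each highest weight vector $\sigma$ is in the image. For such a vector, $\sigma_p(k)=(k^{-1}x_+,x_+)\,\sigma(p)$. Hence $\sigma$ is determined by $\sigma|_Y$, and Schur orthogonality gives
\begin{equation}\label{eq-schur}
\int_K|\sigma(kp)|^2\,dk=\frac{|\sigma(p)|^2}{\dim V_\lambda},\qquad p\in Y .
\end{equation}

\emph{Step 2: the shifting trick.} Let $\shO^-$ be the orbit $\shO_\lambda$ with the opposite symplectic form and its compatible invariant complex structure. Let $L^-$ be its pre-quantum line bundle. By the signs of $b$ found in the proof of Theorem \ref{thm-pol}, $T^{0,1}_\lambda\shO^-=(\fon_\lambda^+)^\#$.

Put $M'=M\times\shO^-$ and $L'=L\boxtimes L^-$, with moment map $\mu'(p,x)=\mu(p)-x$. The reduced space of $M'$ at $0$ is $M_\lambda$, and the principal part of the zero level is $Z'=K\cdot(Y\times\{\lambda\})$. The group $K_\lambda$ acts on the fibre $L^-_\lambda$ with weight $-\lambda$. So, after choosing a unit vector in this fibre, $\sigma|_Y$ extends to a smooth invariant section $\sigma'$ of $L'|_{Z'}$. By \eqref{eq-schur}, $\sigma'$ is square-integrable.

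We check that $\sigma'$ is CR. A complex tangent vector to $Z'$ at $(p,\lambda)$ has the form $(v,0)+\eta^\#$, with $v\in T_pY\otimes\CC\subset\shD$ and $\eta\in\fon_\lambda^+\oplus\fon_\lambda^-$. If it has type $(0,1)$, then $\eta\in\fon^+_\lambda$ and $v\in\shP_J+\shN^+$. Thus $v\in\shP_\mix$, and $\nabla_{(v,0)}\sigma'=0$. Also $\nabla_{\eta^\#}\sigma'=0$, because $\sigma'$ is invariant and $\mu'=0$ on $Z'$.

By Proposition \ref{prop-L2}, $\sigma'$ extends to an invariant holomorphic section of $L'$. Let $s\in\shH_0$ be its restriction to $M\times\{\lambda\}$. For $\eta\in\fol_\lambda\oplus\fon_\lambda^+$, the $\shO^-$-component of $\eta^\#$ has type $(0,1)$ at $\lambda$. Invariance therefore gives $\rho(\eta)s=i\langle\lambda,\eta\rangle s$, so $s$ is a highest weight vector in $\shH_{0,\lambda}$. The highest weight vectors $s^\infty|_{Z^\lambda}$ and $\sigma$ agree on $Y$. By Step 1 they are equal.

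\emph{Step 3: the limit.} Let $Q_t:\shH_0\to\iota(\shH_t)$ be the isomorphism given by $\iota\circ C_te^{t\hat\varphi}$ on each $\shH_{0,\lambda}$, where $C_t$ depends on $\lambda$. By Theorem \ref{thm-main} and the above, $Q_t$ converges weakly to an isomorphism $Q_\infty:\shH_0\to\shH^{(2)}_\mix$. This proves (1).

Let $n=\dim\shH_0$. Choose test sections $\tau_1,\dots,\tau_n$ such that $s\mapsto((Q_\infty s)(\tau_i))_i$ is an isomorphism onto $\CC^n$. The analogous maps for $Q_t$ converge to it, and their inverses converge to its inverse. So if $\iota(\sigma_j)=Q_{t_j}x_j$ converges weakly, then $x_j$ converges to some $x\in\shH_0$, and the weak limit is $Q_\infty x$. This proves (2). The argument applies equally to each isotypic component.
\end{proof}

\subsection{Comparison with the space of all polarized distributions}
In this subsection $K$ is a torus.

\begin{proposition}\label{prop-res}
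Let $\lambda\in\Delta$ be a weight and let $\delta\in\shH_{\mix,\lambda}$. Suppose that $\delta$ kills every test section which is supported in $M\setminus\Sigma^\lambda$ and vanishes on $Z^\lambda$. Then there is a unique $s\in\shH_{0,\lambda}$ with $\delta=\delta_s$ on $M\setminus\Sigma^\lambda$.
\end{proposition}

\begin{proof}
Uniqueness follows from Theorem \ref{thm-main}(2), since $\nu_\lambda(\Sigma^\lambda)=0$. Twisting the action on $L$ by a character shifts $\mu$ and changes neither $\nabla$ nor $\shP_\mix$. So we may assume $\lambda=0$. By hypothesis, $\delta=\sigma\nu_0$ on $M\setminus\Sigma^0$, for a distributional section $\sigma$ of $L|_{Z^0}$.

Let $f$ be an invariant holomorphic function on an invariant open set. Then $X_f$ has type $(0,1)$ and kills $\mu$, so it is a section of $\shP_\mix$. The fields $X_f$ and $\xi^\#$ preserve $\vol_M$, are tangent to $Z^0$, and preserve $\nu_0$. Hence $\nabla_{\xi^\#}\sigma=0$ and $\nabla_{X_f}\sigma=0$. The first equation says that $\sigma$ is invariant. The second, applied to local coordinates on $Z^0/K$, says that $\sigma/e$ is killed by $\bar\partial$ on the reduced space. By elliptic regularity, $\sigma$ is a CR section.

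Now let $p$ be divisorial. We pull $\delta$ back to $\widetilde U$ and show that the function $g$ in \eqref{eq-g} has no polar part. Define a smooth vector field $v$ on $\widetilde U$ by
$$v\lrcorner\vol_M=\Omega\wedge\frac{\omega^{m-d}}{(m-d)!},\qquad\Omega=du\wedge dz_1\wedge d\bar z_1\wedge\dots\wedge dz_{d-1}\wedge d\bar z_{d-1}.$$
This form is closed and has type $(m,m-1)$. So $v$ is divergence-free and has type $(0,1)$. By \eqref{eq-pf}, $vf$ is the Pfaffian of the Poisson brackets of $f,u,z_1,\bar z_1,\dots$. Thus $v$ kills $u$, $z$ and $\bar z$. It also kills $\mu$, which Poisson-commutes with invariant functions. So $v$ is a section of $\shP_\mix$. For invariant $f$, equation \eqref{eq-pf} on the reduced space gives
\begin{equation}\label{eq-vred}
(vf)\,\frac{\omega_0^d}{d!}=df\wedge\Omega\qquad\text{on }\{u\ne0\}.
\end{equation}

Let $\theta(z)$ and $\chi(u)$ be smooth functions with small compact supports, with $\chi=1$ near $0$. Let $k\ge0$ be an integer. The support of $u^k\theta\chi\,e^{-1}$ meets $\mu^{-1}(0)$ in a compact set. So this section agrees near $\mu^{-1}(0)$ with a compactly supported test section $\tau$ on $\widetilde U$. Near $\mu^{-1}(0)$ we have $\nabla_v\tau=u^k\theta\,(v\chi)\,e^{-1}$, and this vanishes near $\{u=0\}$. We may therefore compute $\delta(\nabla_v\tau)$ from $\sigma$ alone. By \eqref{eq-dist} and \eqref{eq-vred},
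$$\int g\,u^k\,\theta\;d\chi\wedge\Omega=0 .$$
By Stokes' theorem, the integral in the variable $u$ equals $\pm2\pi i\,\theta(z)\,g_{-k-1}(z)$, where $g=\sum_j g_j(z)u^j$ is the Laurent expansion. Since $\theta$ and $k$ are arbitrary, $g_j=0$ for all $j<0$. Lemma \ref{lem-ext} now provides $s$.
\end{proof}

\begin{theorem}\label{thm-split}
Let $\lambda\in\Delta$ be a weight.
\begin{enumerate}
\item An element of $\shH_{\mix,\lambda}$ lies in $\shH^{(2)}_{\mix,\lambda}$ if and only if it is a measure with no mass on $\Sigma^\lambda$.
\item If $\lambda$ is an interior point of $\Delta\subset\fot$, then
$$\shH_{\mix,\lambda}=\shH^{(2)}_{\mix,\lambda}\oplus\{\delta\in\shH_{\mix,\lambda}\mid\supp\delta\subset\Sigma^\lambda\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems \ref{thm-main} and \ref{thm-limit}, $\shH^{(2)}_{\mix,\lambda}$ consists of the $\delta_s$. These lie in $\shH_{\mix,\lambda}$ and are measures with no mass on $\Sigma^\lambda$. Conversely, any measure in $\shH_{\mix,\lambda}$ satisfies the hypothesis of Proposition \ref{prop-res}. This proves (1).

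For (2), let $p\in Z^\lambda$ and suppose that $\foh\ne0$. By \eqref{eq-principal}, the weights of $H^\circ$ on $W$ satisfy no nontrivial relation with nonnegative coefficients. So $\mu_W^\xi\ge0$ for some nonzero $\xi\in\foh$, and $p$ is a local minimum of $\mu^\xi$. A local minimum of a component of the moment map is a global one \cite{At}. This is impossible when $\lambda$ is interior.

Hence $\mu$ is a submersion along $Z^\lambda$. By \eqref{eq-kill} and Hadamard's lemma, every $\delta\in\shH_{\mix,\lambda}$ satisfies the hypothesis of Proposition \ref{prop-res}. The decomposition follows.
\end{proof}

\begin{theorem}\label{thm-infinite}
Let $K=S^1$, and let $p$ be an isolated fixed point which is not a local extremum of $\mu$. Then the elements of $\shH_\mix$ supported at $p$ form an infinite-dimensional space. In particular, $\dim\shH_\mix=\infty$ whenever $m\ge2$ and all fixed points are isolated.
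\end{theorem}

\begin{proof}
We regard $\mu$ as the Hamiltonian of the generator $\xi$, and put $\lambda=\mu(p)$. Choose holomorphic coordinates centred at $p$ in which
$$\xi^\#=i\sum_{j=1}^ma_j\,(z_j\partial_j-\bar z_j\bar\partial_j).$$
The $a_j$ are nonzero integers and both signs occur. So $m\ge2$, and infinitely many multi-indices $\mathbf k$ satisfy $\sum a_jk_j=0$. By averaging, choose a holomorphic frame $e$ of weight $\lambda$ near $p$. For each such $\mathbf k$, put
$$\delta^{\mathbf k}(fe^{-1})=(\bar\partial^{\mathbf k}f)(0).$$
These distributional sections are linearly independent. We show that they lie in $\shH_\mix$.

Let $\foa$ be the ideal of smooth germs at $p$ whose Taylor series lie in the ideal $(z_1,\dots,z_m)$ of $\CC[[z,\bar z]]$. It is stable under each $\bar\partial_j$, and $\delta^{\mathbf k}$ kills $\foa\,e^{-1}$. We have
\begin{equation}\label{eq-dbar}
\bar\partial_j\mu=\omega(\bar\partial_j,\xi^\#)=\sum_lc_{jl}z_l,\qquad c_{jl}=ia_l\,\omega(\bar\partial_j,\partial_l),
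\end{equation}
and the matrix $(c_{jl})$ is invertible. In particular $\mu-\lambda\in\foa$. By \eqref{eq-kostant},
$$\nabla_{\xi^\#}(fe^{-1})=\big(\xi^\#f+i(\mu-\lambda)f\big)e^{-1}.$$
Also $\bar\partial^{\mathbf k}(\xi^\#f)(0)=-i\big(\sum a_jk_j\big)\bar\partial^{\mathbf k}f(0)=0$. Thus $\nabla_{\xi^\#}\delta^{\mathbf k}=0$.

Let $v=\sum_j(f_j\partial_j+g_j\bar\partial_j)$ be any smooth section of $\shP_\mix$ near $p$. At each point, its $(1,0)$-part is a multiple of that of $\xi^\#$. So $a_lz_lf_j=a_jz_jf_l$ for all $j,l$. Since $m\ge2$, there is a formal series $\hat q$ such that each $f_j$ has Taylor series $ia_jz_j\hat q$. By Borel's lemma, $\hat q$ is the Taylor series of a smooth function $q$. As $\nabla_{q\xi^\#}\delta^{\mathbf k}=0$, we may replace $v$ by $v-q\xi^\#$. Then all $f_j$ vanish to infinite order at $p$.

By \eqref{eq-dbar}, the equation $v\mu=0$ now gives $\sum_l\big(\sum_jg_jc_{jl}\big)z_l=0$ in $\CC[[z,\bar z]]$. Its terms of degree one in $z$ show that $\sum_jg_jc_{jl}\in\foa$ for each $l$. Hence all $g_j$ lie in $\foa$. It follows that $\dv v\in\foa$, and that $\nabla_v\tau\in\foa\,e^{-1}$ for every test section $\tau$. By \eqref{eq-dist}, $\nabla_v\delta^{\mathbf k}=0$.

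Finally, if all fixed points are isolated, then $\mu$ is a Morse function. Since $[\omega]\neq0$, it has a critical point of index $2$. For $m\ge2$ this is not a local extremum.
\end{proof}

\begin{remark}
The case $\mathbf k=0$ can be checked directly. A vector field $v$ with $v\mu=0$ vanishes at the nondegenerate critical point $p$. Its linear part is skew for the Hessian of $\mu$, so $(\dv v)(p)=0$. By \eqref{eq-dist}, the Dirac mass at $p$ lies in $\shH_\mix$.

For the diagonal circle action on $\CC P^1\times\CC P^1$ with $L=\shO(1,1)$, let $\lambda$ be the middle weight. Then $\shH_{t,\lambda}$ and its limit $\shH^{(2)}_{\mix,\lambda}$ have dimension two. The space $\shH_{\mix,\lambda}$ is the direct sum of this limit and an infinite-dimensional space supported at two fixed points.
\end{remark}

\section{Appendix}

\subsection{List of notations}

\begin{center}
\begin{tabular}{ll}
$\Delta$, $\shO_y$ & moment polytope, coadjoint orbit through $y$\\
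$M^y$, $M_y$ & level set $\mu^{-1}(\shO_y)$, reduced space $M^y/K$\\
$Z^y$, $\Sigma^y$ & principal stratum of $M^y$ and its complement\\
$\nu_y$, $d_y$ & normalized Liouville measure on $Z^y$, complex dimension of $M_y$\\
$H$, $V=V^H\oplus W$ & stabilizer and symplectic slice at a point\\
$\shP_t$, $\shH_t$ & K\"ahler polarization and quantum space at time $t$\\
$s^\infty$, $\delta_s$ & highest weight part of $s$, limit section $s^\infty\nu_\lambda$\\
$\shH_\mix$ & all $\shP_\mix$-parallel distributional sections\\
$\shH^{(2)}_\mix$ & square-integrable parallel sections on principal strata
\end{tabular}
\end{center}

\end{document}
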